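\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmcite}{Theorem}
\renewcommand{\thethmcite}{\Alph{thmcite}}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\oU}{\overline U}
\newcommand{\oR}{\overline R}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\ps}[1]{\langle #1\rangle}

\title[Toda reflection coefficients by induction]{Reflection coefficients in Toda theories:\\ a short proof by induction on the roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cercl\'e derived the reflection coefficients of Toda Conformal Field Theories from an asymptotic expansion of the Vertex Operators. His proof builds a multidimensional Williams path decomposition and then studies the resulting conditioned diffusion started from infinity.

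We give a short proof that needs neither step. Distinct simple roots have non-positive scalar products, so the associated Gaussian Multiplicative Chaos measures are negatively correlated. This makes the relevant expectations almost harmonic in the zero mode. They can thus be read off near the walls of the Weyl chamber, where an induction reduces them to the Liouville case. The argument covers every semisimple Lie algebra and every $\gamma\in(0,\sqrt2)$. It also yields the joint tail of the chaos measures in all directions of the chamber.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reflection in Toda Conformal Field Theories}
A Toda Conformal Field Theory is attached to each complex semisimple Lie algebra $\mathfrak g$, the case of $\mathfrak{sl}_2$ being Liouville theory. Its probabilistic construction~\cite{CRV} involves one Gaussian Multiplicative Chaos (GMC) measure for each simple root. Physicists predicted that Vertex Operators whose weights lie in one orbit of the Weyl group are proportional. They computed the ratios, called \emph{reflection coefficients}, by letting a wave bounce off the walls of the Weyl chamber, each bounce contributing a Liouville coefficient~\cite{AFKRY,Fat}.

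The Liouville coefficient was obtained rigorously by Kupiainen, Rhodes and Vargas~\cite{KRV} from the tail of a GMC measure. Its appearance in the expansion of Liouville Vertex Operators is shown in~\cite[Proposition 4.1]{BGKRV}. The higher rank case is due to Cercl\'e~\cite{Cer}, and underlies his proof of the Fateev--Litvinov formula~\cite{Cer2}. He decomposes a drifted Brownian motion at its extrema along the simple roots~\cite[Section 2]{Cer}. He then analyses each piece of the path when these extrema diverge~\cite[Section 3]{Cer}. Our purpose is to reach the expansion and the coefficients directly.

\subsection{Reminders on root systems}
Let $e_1,\dots,e_r$ be the simple roots of $\mathfrak g$, a basis of a Euclidean space $\mathfrak a$ in which the longest roots have squared norm $2$. Thus
\[
|e_i|^2\le2,\qquad \ps{e_i,e_j}\le0\quad\text{for }i\ne j.
\]
We write $\Phi^+$ for the positive roots, $e^\vee=2e/|e|^2$, and $(\omega_i^\vee)$ for the basis dual to $(e_i)$. The Weyl group $W$ is generated by the reflections $s_ix=x-\ps{x,e_i^\vee}e_i$. An element $w$ has a length $\ell(w)$ and a sign $\epsilon(w)=(-1)^{\ell(w)}$. For $S\subset\{1,\dots,r\}$ we denote by $\Cox(S)\subset W$ the set of products of the $s_i$, $i\in S$, each taken exactly once and in any order. In particular $\Cox(\emptyset)=\{\mathrm{Id}\}$.

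For $c\in\mathfrak a$ we set $c_i=\ps{c,e_i}$, and $\mathcal C_-=\{c: c_i<0\text{ for all }i\}$. The notation $c\to_S\infty$ means that $c_i\to-\infty$ for every $i\in S$, at arbitrary relative speeds. When $S=\{1,\dots,r\}$ we say that $c\to\infty$ inside $\mathcal C_-$.

\subsection{Presentation of the main results}
Fix $\gamma\in(0,\sqrt2)$ and $\mu_1,\dots,\mu_r>0$, and put $\gamma_i=\gamma|e_i|<2$. The background charge $Q\in\mathfrak a$ is determined by $\gamma\ps{Q,e_i}=2+\gamma_i^2/2$. Let $X$ be the $\mathfrak a$-valued Gaussian Free Field on the unit disk $\D$ with kernel $-\ln|z-z'|$. Let $\varphi$ be its boundary value and $M^{\gamma e_i}$ the GMC measure of $\gamma\ps{X,e_i}$. For a weight $\alpha\in\mathfrak a$ we write $\nu=\alpha-Q$, and the Vertex Operator is
\begin{gather*}
\psi_\alpha(c,\varphi)=e^{\ps{\nu,c}}\,\E_\varphi\Big[\exp\Big(-\sum_{i=1}^r\mu_ie^{\gamma c_i}I_i\Big)\Big],\\
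I_i=\int_\D|z|^{-\gamma\ps{\alpha,e_i}}M^{\gamma e_i}(d^2z).
\end{gather*}
Here $\E_\varphi$ is the expectation given $\varphi$. We call $\varphi$ \emph{admissible} if $\E_\varphi[M^{\gamma e_i}(\D)]<\infty$ for all $i$. Almost every $\varphi$ is admissible, and so is every bounded one; see~\eqref{eq:q}.

Throughout we assume that
\begin{equation}\label{eq:hyp}
\nu\in\mathcal C_-,\qquad \ps{w\nu-\nu,\omega_i^\vee}<\gamma\quad\text{for all $i$ and all }w\in\Cox(\{1,\dots,r\}).
\end{equation}
This holds when $\alpha\in Q+\mathcal C_-$ is close to $Q$. With $l(x)=\Gamma(x)/\Gamma(1-x)$, define
\begin{gather*}
h_w(c)=e^{\ps{w\nu-\nu,c}},\qquad R_w(\alpha)=\epsilon(w)\frac{A(w\nu)}{A(\nu)},\\
A(\xi)=\prod_{i=1}^r\Big(\mu_i\pi l\big(\tfrac{\gamma_i^2}4\big)\Big)^{\ps{\xi,\omega_i^\vee}/\gamma}
\prod_{e\in\Phi^+}\Gamma\big(1-\tfrac\gamma2\ps{\xi,e}\big)\Gamma\big(1-\tfrac1\gamma\ps{\xi,e^\vee}\big).
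\end{gather*}
We will see that $R_w(\alpha)$ is finite and non-zero whenever $w$ belongs to some $\Cox(S)$.

\subsubsection{Asymptotic expansion of the Vertex Operators}

\begin{theorem}\label{thm:vertex}
Let $\varphi$ be admissible. As $c\to\infty$ inside $\mathcal C_-$,
\begin{equation}\label{eq:uniform}
\begin{split}
e^{-\ps{\nu,c}}\psi_\alpha(c,\varphi)=1&+\sum_{i=1}^rR_{s_i}(\alpha)h_{s_i}(c)\\
&+(1+o(1))\sum_{\ell(w)=2}R_w(\alpha)h_w(c)+O\Big(\sum_{i=1}^re^{\gamma c_i}\Big).
\end{split}
\end{equation}
In particular, let $s\in W$ have length two and suppose that
\begin{align}
h_w(c)&=o(h_s(c))\quad\text{for all $w\ne s$ of length two,}\label{eq:reg1}\\
e^{\gamma c_i}&=o(h_s(c))\quad\text{for all }i.\label{eq:reg2}
\end{align}
Then
\begin{equation}\label{eq:main}
\psi_\alpha(c,\varphi)=e^{\ps{\nu,c}}+\sum_{i=1}^rR_{s_i}(\alpha)e^{\ps{s_i\nu,c}}+R_s(\alpha)e^{\ps{s\nu,c}}+o\big(e^{\ps{s\nu,c}}\big).
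\end{equation}
\end{theorem}

Expansion~\eqref{eq:main} is the main result of~\cite{Cer}, namely Theorems 1.2 and 4.3 of the arXiv version. Conditions~\eqref{eq:hyp} and~\eqref{eq:reg1} are implied by the hypotheses listed there. Condition~\eqref{eq:reg2} is not displayed in these statements, but a slightly stronger one is invoked as an assumption at the end of~\cite[Section 4.4]{Cer}. It cannot be omitted: we show in Subsection~\ref{sub:necessary} that~\eqref{eq:main} would then be false. Formula~\eqref{eq:uniform} requires no condition on the direction.

\subsubsection{Higher reflection coefficients and joint tails}

\begin{theorem}\label{thm:cox}
Let $\varphi$ be admissible and $S\ne\emptyset$. As $c\to_S\infty$,
\begin{align}
\E_\varphi\Big[\prod_{i\in S}\big(e^{-\mu_ie^{\gamma c_i}I_i}-1\big)\Big]&\sim\sum_{w\in\Cox(S)}R_w(\alpha)h_w(c),\label{eq:cox}\\
\P\big(I_i>e^{-\gamma c_i}\text{ for all }i\in S\big)&\sim\sum_{w\in\Cox(S)}\oR_w(\alpha)h_w(c).\label{eq:tail}
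\end{align}
Here $\oR_w(\alpha)=\epsilon(w)R_w(\alpha)\prod_{i\in S}\Gamma\big(1-\frac1\gamma\ps{w\nu-\nu,\omega_i^\vee}\big)^{-1}$, computed with all $\mu_i=1$.
\end{theorem}

When one term dominates the sums, these are Theorems 4.4 and 4.5 of~\cite{Cer}. Theorem~\ref{thm:cox} also describes the transitions between those regimes.

\subsection{Overview of the article}
\subsubsection{Method of proof}
Section~\ref{sec:frame} recalls the framework. In Section~\ref{sec:mean} we show that the left-hand side of~\eqref{eq:cox} is, up to a small error, independent of $\varphi$ and harmonic for Brownian motion with drift $\nu$. In Section~\ref{sec:asymp} we stop this Brownian motion when it first comes near a wall. The other walls are then far away, so the induction hypothesis applies to the remaining roots. Their only effect is to change the drift from $\nu$ to $w\nu$, and the nearby wall contributes one Liouville coefficient.

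\subsubsection{Inputs and related work}
We use no result of~\cite{Cer}, and we do not reprove its path decomposition, which has its own interest. Like~\cite{Cer}, we take the Liouville coefficient from~\cite{KRV}. That result, Theorem~\ref{thm:KRV} below, concerns a single scalar measure. Our other inputs are two classical Gaussian inequalities, due to Pitt~\cite{Pitt} and Nelson~\cite{Nel}.

The picture of successive reflections comes from~\cite{AFKRY} and, in terms of drifts, from~\cite{Cer}. The Ornstein--Uhlenbeck description of the field is the one used in~\cite{GKRV}. Comparing a mass with its value after one step of a random recursion is the idea of Goldie's implicit renewal theory~\cite{Gol}, which Wong applied to GMC tails~\cite{Wong}. For the suprema of two correlated Brownian motions, asymptotics analogous to~\eqref{eq:tail} were obtained in~\cite{DJR} by the double-sum method.

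\section{The probabilistic framework}\label{sec:frame}
We collect here the Markov property of the field, the rank one input, and some elementary properties of the functions $h_w$.

\subsection{Gaussian Free Field and Gaussian Multiplicative Chaos}
The following facts are standard; see~\cite{Ber,GKRV}. We have $X=X_0+P\varphi$, where $X_0$ is a Dirichlet field with kernel $\ln\frac{|1-z\bar z'|}{|z-z'|}\ge0$ and $P\varphi$ is the harmonic extension of
\[
\varphi(\theta)=\sum_{n\ge1}n^{-1/2}(x_n\cos n\theta+y_n\sin n\theta).
\]
Under $\P$ the $x_n,y_n$ are independent standard Gaussian vectors of $\mathfrak a$, independent of $X_0$, and $P\varphi$ has kernel $-\ln|1-z\bar z'|$. Under $\P_\varphi$, the boundary value is a fixed distribution with zero mean. In both cases
\begin{equation}\label{eq:q}
M^{\gamma e_i}(d^2z)=q_i(z)M_0^{\gamma e_i}(d^2z),\qquad q_i(z)=e^{\gamma\ps{P\varphi(z),e_i}}(1-|z|^2)^{\gamma_i^2/2},
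\end{equation}
where $M_0^{\gamma e_i}$ is the chaos of $X_0$, whose mean is Lebesgue measure. So $\varphi$ is admissible exactly when all the $m_i(\varphi)\coloneqq\int_\D q_i(z)d^2z$ are finite. Note that $\E[m_i]=\pi$.

Write $X(e^{-t+\mathrm i\theta})=B_t+\varphi_t(\theta)$, where $\varphi_t$ has zero mean. Then $B$ is a standard Brownian motion in $\mathfrak a$, independent of $(\varphi_t)$. The coefficients $x_n,y_n$ of $\varphi_t$ are independent Ornstein--Uhlenbeck processes of rate $n$, stationary under $\P$. We denote the semigroup of $(\varphi_t)$ by $\Pi_t$, and the filtration of $(B_t,\varphi_t)$ by $\cF_t$.

Let $I_i(t,t')$ be the contribution to $I_i$ of the annulus $e^{-t'}<|z|<e^{-t}$. By the Markov property of the field and the scaling of GMC, conditionally on $\cF_t$,
\begin{equation}\label{eq:markov}
\big(e^{-\gamma\ps{B_t+\nu t,e_i}}I_i(t,\infty)\big)_i\quad\text{has the law of $(I_i)_i$ under }\P_{\varphi_t}.
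\end{equation}

\subsection{The Liouville reflection coefficient}
The variable $I_i$ involves only the scalar field $\ps{X,e_i}/|e_i|$, with Liouville coupling constant $\gamma_i$ and weight $\ps{\alpha,e_i}/|e_i|$. It depends on $\alpha$ only through $a=-\ps{\nu,e_i^\vee}$. In our notation, the tail estimate of~\cite[Sections 3 and 7]{KRV} and the evaluation of its constant in~\cite[Theorem 3.5]{KRV} read as follows; see also~\cite[Theorem 3.3]{Var}.

\begin{thmcite}[Kupiainen--Rhodes--Vargas]\label{thm:KRV}
If $a=-\ps{\nu,e_i^\vee}\in(0,\gamma)$, then $\P(I_i>u)\sim\oR_i(a)u^{-a/\gamma}$ as $u\to\infty$, where
\[
\oR_i(a)=\Big(\pi l\big(\tfrac{\gamma_i^2}4\big)\Big)^{a/\gamma}\frac{\Gamma(1-\gamma a|e_i|^2/4)}{\Gamma(1+\gamma a|e_i|^2/4)\,\Gamma(1+a/\gamma)}.
\]
\end{thmcite}

In particular $I_i$ is finite $\P$-almost surely. The same holds under $\P_\varphi$ for admissible $\varphi$, because $q_i$ is bounded above and below near the origin.

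\subsection{Harmonic functions indexed by the Weyl group}
Let $Y_t=c+B_t+\nu t$, with generator $\cL=\frac12\Delta+\ps{\nu,\nabla}$. We have
\begin{equation}\label{eq:symbol}
\cL e^{\ps{b,c}}=\tfrac12\big(|b+\nu|^2-|\nu|^2\big)e^{\ps{b,c}},
\end{equation}
so $\cL h_w=0$. Let $\P^w$ be the law with density $h_w(Y_t)/h_w(c)$ on $\cF_t$ with respect to $\P$. By Girsanov's theorem, passing from $\P$ to $\P^w$ amounts to replacing $\nu$ by $w\nu$, both in $Y$ and in the $I_i$. We set
\[
H_S=\sum_{w\in\Cox(S)}h_w,\qquad \cE_S(c)=\sum_{i\in S}e^{\gamma c_i}H_{S\setminus i}(c).
\]
These will be the sizes of the main term and of the errors respectively.

\begin{lemma}\label{lem:roots}
Let $i\in S$ and $S'=S\setminus i$.
\begin{enumerate}
\item For $w\in\Cox(S')$, the number $a=a_i(w)\coloneqq-\ps{w\nu,e_i^\vee}$ lies in $(0,\gamma)$, and
\[
h_{s_iw}=e^{ac_i}h_w,\qquad \cL(e^{\gamma c_i}h_w)=\tfrac12\gamma(\gamma-a)|e_i|^2\,e^{\gamma c_i}h_w.
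\]
\item If $v\in\Cox(S)\setminus s_i\Cox(S')$, then $h_v=o(H_{S'})$ as $c\to_{S'}\infty$ with $c_i$ fixed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $s_iw\nu=w\nu+ae_i$. If $w\nu-\nu$ is a combination of the $e_j$, $j\in S'$, with positive coefficients, then $a\ge-\ps{\nu,e_i^\vee}>0$, and $s_iw\nu-\nu$ has the same property for $S$. Hence $a>0$ by induction. Moreover $a=\ps{s_iw\nu-\nu,\omega_i^\vee}$. This number does not change when $s_iw$ is multiplied on the left by the $s_j$, $j\notin S$, so $a<\gamma$ by~\eqref{eq:hyp}. The last identity follows from~\eqref{eq:symbol}.

(2) Write $v=w_1s_iw_2$ by isolating $s_i$ in the product defining $v$. Then $h_v=e^{a_i(w_2)\ps{w_1e_i,c}}h_{w_1w_2}$. The vector $w_1e_i=e_i+\sum_{j\in S'}n_je_j$ is a root, so all $n_j\ge0$. If they all vanished, $w_1$ would commute with $s_i$ and $v$ would lie in $s_i\Cox(S')$. Therefore $\ps{w_1e_i,c}\to-\infty$.
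\end{proof}

For $S\ne\emptyset$ and $L\ge0$, let $\cD_L=\{c:c_i<-L\text{ for all }i\in S\}$, and let $\tau_L$ be the exit time of $Y$ from $\cD_L$. Functions evaluated at $Y_{\tau_L}$ are set to $0$ when $\tau_L=\infty$. Let $\eta_S>0$ be the minimum of $\gamma-a_i(w)$ over $i\in S$ and $w\in\Cox(S\setminus i)$. Lemma~\ref{lem:roots}(1) gives, for some constant $C$,
\begin{gather}
\cE_S\le C\,\cL\cE_S,\qquad \E[\cE_S(Y_t)]\le e^{\gamma^2t}\cE_S(c),\label{eq:E1}\\
\cE_S\le re^{-\eta_SL}H_S\quad\text{on }\overline{\cD_L}.\label{eq:E2}
\end{gather}
If $w\in\Cox(S)$ has leftmost factor $s_i$, then $\ps{w\nu,e_i}>0$, so $\tau_L$ is finite $\P^w$-almost surely. For $c\in\cD_L$ and bounded measurable $g$ we thus have
\begin{equation}\label{eq:girs}
\E[(h_wg)(Y_{\tau_L})]=h_w(c)\,\E^w[g(Y_{\tau_L})].
\end{equation}

\section{Negative correlations and a mean value property}\label{sec:mean}
This section contains all the estimates on the chaos measures that we need beyond Theorem~\ref{thm:KRV}.

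\subsection{Statement of the estimates}
We treat Laplace transforms and tails together. Fix non-decreasing $C^2$ functions $f_i:[0,\infty)\to[0,1]$ such that $f_i(0)=0$ and $f_i'(u)$, $uf_i'(u)$, $u^2f_i''(u)$ are bounded. Extend them to $u=\infty$ by continuity, and put
\begin{gather*}
F_S^{(t)}=\prod_{i\in S}f_i\big(e^{\gamma c_i}I_i(t,\infty)\big),\qquad F_S=F_S^{(0)},\\
U_S(c,\varphi)=\E_\varphi[F_S],\qquad \oU_S(c)=\E[F_S].
\end{gather*}
The variable $F_S^{(t)}$ is non-increasing in $t$, and $\oU_S$ is $C^2$ with bounded derivatives. By~\eqref{eq:markov},
\begin{equation}\label{eq:markov2}
\E_\varphi\big[F_S^{(t)}\mid\cF_t\big]=U_S(Y_t,\varphi_t),\qquad \E\big[F_S^{(t)}\big]=\E\big[\oU_S(Y_t)\big].
\end{equation}
The dependence on $\varphi$ will be controlled by
\[
\Theta_S(\varphi)=k(\varphi)\prod_{i\in S}(1+m_i(\varphi)),\qquad k(\varphi)=\exp\Big(\frac12\sum_{n\ge1}e^{-2n}(|x_n|^2+|y_n|^2)\Big),
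\]
which is finite for admissible $\varphi$. From now on, constants $C$ depend only on $\mathfrak g$, $\gamma$, $\alpha$ and the $f_i$.

\begin{proposition}\label{prop:mean}
For all $S$, all $c\in\mathfrak a$ and all admissible $\varphi$,
\begin{align}
U_S(c,\varphi)&\le C\,\Theta_S(\varphi)H_S(c),\label{eq:a}\\
|U_S(c,\varphi)-\oU_S(c)|&\le C\,\Theta_S(\varphi)\cE_S(c).\label{eq:b}
\end{align}
Moreover, if $S\ne\emptyset$, $L\ge0$ and $c\in\cD_L$, then
\begin{equation}\label{eq:c}
\big|\oU_S(c)-\E[\oU_S(Y_{\tau_L})]\big|\le Ce^{-\eta_SL}H_S(c).
\end{equation}
\end{proposition}

\subsection{Two Gaussian lemmas}
The first lemma expresses the negative correlation between distinct roots.

\begin{lemma}\label{lem:neg}
Let $\varphi$ be admissible and $i\notin S$. Let $N=1\wedge xI_i(t,t')$ with $x>0$ and $0\le t<t'\le\infty$. Then $\E_\varphi[NF_S]\le\E_\varphi[N]\,\E_\varphi[F_S]$.
\end{lemma}
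\begin{proof}
Pitt's theorem~\cite{Pitt} states that if a Gaussian vector has non-negative covariances, then any two bounded coordinatewise non-decreasing functions of it have non-negative covariance. Write $X_0=\xi e_i+X^\perp$ with $X^\perp$ orthogonal to $e_i$. The fields $\xi$ and $X^\perp$ are independent.

Each $I_j(t,t')$ is a limit in probability of finite sums $\sum_n\lambda_ne^{\gamma\ps{X_{0,\varepsilon}(z_n),e_j}}$, where $\lambda_n\ge0$ and the $X_{0,\varepsilon}(z_n)$ are circle averages inside $\D$. Given $X^\perp$, such a sum is non-decreasing in the $\xi_\varepsilon(z_n)$ if $j=i$, and non-increasing if $j\ne i$. These variables have non-negative covariances, since the Dirichlet kernel is non-negative. Apply Pitt's theorem given $X^\perp$, and then integrate over $X^\perp$, on which the approximation of $N$ does not depend. Bounded convergence gives the claim.
\end{proof}

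The second lemma says that rotation invariant functions forget $\varphi$ at rate $2$. We write $\|\cdot\|_p$ for the $L^p$ norm under the law of $\varphi$.

\begin{lemma}\label{lem:mix}
We have $\|\Theta_S\|_{6/5}<\infty$. If $g(\varphi)$ is bounded, measurable and invariant under rotations of the circle, then for all $\varphi$ and $t\ge2$
\[
|\Pi_tg(\varphi)-\E[g]|\le Ce^{-2t}k(\varphi)\|g\|_{6/5}.
\]
\end{lemma}
\begin{proof}
A Gaussian computation gives
\[
\Big\|\prod_{i\in S}q_i(z_i)\Big\|_{3/2}=\prod_{i\in S}(1-|z_i|^2)^{-\gamma_i^2/4}\prod_{\substack{i,j\in S\\ i<j}}|1-z_i\bar z_j|^{-\frac32\gamma^2\ps{e_i,e_j}}.
\]
The first product is integrable since $\gamma_i<2$, and the second is bounded. By Minkowski's inequality, $\prod_{i\in S}m_i\in L^{3/2}$ for every $S$. Also $k\in L^6$, because $6e^{-2}<1$. H\"older's inequality yields $\Theta_S\in L^{6/5}$.

Let $g_0=g-\E[g]$. We claim that
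\begin{align*}
|\Pi_tg_0(\varphi)|&\le Ck(\varphi)\|\Pi_{t-1}g_0\|_2\\
&\le Ck(\varphi)e^{-2(t-2)}\|\Pi_1g_0\|_2\le Ck(\varphi)e^{-2(t-2)}\|g_0\|_{6/5}.
\end{align*}
The first inequality is Cauchy--Schwarz. Indeed, the density of $\mathcal N(\rho x,1-\rho^2)$ with respect to $\mathcal N(0,1)$ has squared $L^2$ norm $(1-\rho^4)^{-1/2}e^{\rho^2x^2/(1+\rho^2)}$. Taking the product over all coordinates, with $\rho=e^{-n}$, shows that the law of $\varphi_1$ under $\P_\varphi$ has a density of $L^2$ norm at most $Ck(\varphi)$.

For the second, $\Pi_t$ is diagonal on products of Hermite polynomials, with eigenvalues $e^{-dt}$ for integers $d\ge0$. The value $d=0$ corresponds to the constants. The value $d=1$ corresponds to the coordinates of $x_1$ and $y_1$, which change sign under the rotation by $\pi$. So $g_0$ has only components with $d\ge2$.

The third is Nelson's hypercontractivity~\cite{Nel}: an Ornstein--Uhlenbeck semigroup whose rates are all at least $1$ is a contraction from $L^p$ to $L^2$ at time $t$ whenever $e^{-2t}\le p-1$. Here $e^{-2}\le1/5$.
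\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}
The case $S=\emptyset$ is trivial. Let $S\ne\emptyset$ and assume~\eqref{eq:a} for its proper subsets.

\subsubsection{Removing one annulus}
Set $J(c,\varphi)=\E_\varphi[F_S-F_S^{(2)}]$ and $\overline J(c)=\E[J(c,\varphi)]$. Change the factors of $F_S$ one at a time and use $f_i(u+v)-f_i(u)\le C(1\wedge v)$. This gives
\[
0\le F_S-F_S^{(2)}\le C\sum_{i\in S}\big(1\wedge e^{\gamma c_i}I_i(0,2)\big)F_{S\setminus i}.
\]
Since $\E_\varphi[I_i(0,2)]\le Cm_i(\varphi)$, Lemma~\ref{lem:neg} and the induction hypothesis imply
\begin{equation}\label{eq:J}
0\le J\le C\sum_{i\in S}e^{\gamma c_i}m_iU_{S\setminus i}\le C\,\Theta_S\cE_S,\qquad 0\le\overline J\le C\cE_S.
\end{equation}

\subsubsection{Proof of~\eqref{eq:b}}
The $I_i$ are finite, so $F_S^{(t)}\to0$ as $t\to\infty$. Telescoping, \eqref{eq:markov2} and the independence of $Y$ and $(\varphi_t)$ give
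\[
U_S(c,\varphi)=\sum_{n\ge0}\E\big[\big(\Pi_{2n}J(Y_{2n},\cdot)\big)(\varphi)\big],\qquad \oU_S(c)=\sum_{n\ge0}\E\big[\overline J(Y_{2n})\big],
\]
where the expectations are over $Y$ only. The terms $n=0$ are bounded by~\eqref{eq:J}. The function $J(y,\cdot)$ is rotation invariant, and $\|J(y,\cdot)\|_{6/5}\le C\cE_S(y)$. By Lemma~\ref{lem:mix} and~\eqref{eq:E1}, the terms of index $n\ge1$ therefore differ by at most
\[
Ck(\varphi)e^{-4n}\E[\cE_S(Y_{2n})]\le Ck(\varphi)e^{-2n(2-\gamma^2)}\cE_S(c).
\]
This is summable because $\gamma<\sqrt2$.

\subsubsection{Proof of~\eqref{eq:c}}
Let
\[
\widetilde U(c)=\frac12\int_0^2\E[\oU_S(Y_t)]\,dt=\frac12\int_0^2\E\big[F_S^{(t)}\big]\,dt.
\]
The first expression and It\^o's formula give $\cL\widetilde U=-\overline J/2$. The second gives $0\le\oU_S-\widetilde U\le\overline J$. By~\eqref{eq:J} and~\eqref{eq:E1}, we have $\cL(C\cE_S\pm\widetilde U)\ge0$ for $C$ large enough.

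The two functions $C\cE_S\pm\widetilde U$ are bounded on $\overline{\cD_L}$. They tend to $0$ along the path of $Y$, since $\ps{Y_t,e_i}\to-\infty$ for $i\in S$. Optional stopping yields
\[
\big|\widetilde U(c)-\E[\widetilde U(Y_{\tau_L})]\big|\le C\,\E[\cE_S(Y_{\tau_L})].
\]
So the left-hand side of~\eqref{eq:c} is at most $C\cE_S(c)+C\,\E[\cE_S(Y_{\tau_L})]$. We conclude with~\eqref{eq:E2} and the identity $\E[H_S(Y_{\tau_L})]=H_S(c)$, which follows from~\eqref{eq:girs}.

\subsubsection{Proof of~\eqref{eq:a}}
If $c\notin\cD_0$, choose $i\in S$ with $c_i\ge0$. Then $U_S\le U_{S\setminus i}$, and $H_{S\setminus i}\le H_S$ by Lemma~\ref{lem:roots}(1). So~\eqref{eq:a} holds at $c$ by induction. In particular $\oU_S\le CH_S$ on $\partial\cD_0$, and~\eqref{eq:c} with $L=0$ extends this bound to $\cD_0$. There, \eqref{eq:a} follows from~\eqref{eq:b} and~\eqref{eq:E2}. \qed

\section{Asymptotic expansions: Vertex Operators and Gaussian Multiplicative Chaos}\label{sec:asymp}
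We now identify the leading term of $\oU_S$ and deduce the two theorems. For $a\in(0,\gamma)$ and $w\in\Cox(S)$, set
\[
\kappa_i(a)=\oR_i(a)\int_0^\infty f_i'(u)u^{-a/\gamma}du,\qquad \kappa_w=\prod_{i\in S}\kappa_i\big(\ps{w\nu-\nu,\omega_i^\vee}\big),
\]
and $V_S=\sum_{w\in\Cox(S)}\kappa_wh_w$. Since $s_iw\nu=w\nu+a_i(w)e_i$, we have
\begin{equation}\label{eq:cocycle}
\kappa_{s_iw}=\kappa_i(a_i(w))\,\kappa_w\qquad\text{for }w\in\Cox(S\setminus i).
\end{equation}

\begin{proposition}\label{prop:asymp}
Let $S\ne\emptyset$. As $c\to_S\infty$, we have $\oU_S=V_S+o(H_S)$.
\end{proposition}

By~\eqref{eq:b} and~\eqref{eq:E2}, this statement for a given $S$ implies that
\begin{equation}\label{eq:quenched}
\frac{U_S(c,\varphi)-V_S(c)}{H_S(c)}\longrightarrow0\quad\text{for each admissible $\varphi$, and in $L^1(\P)$.}
\end{equation}
We prove Proposition~\ref{prop:asymp} by induction on $|S|$.

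\subsection{The case of one root}
Let $S=\{i\}$ and $a=-\ps{\nu,e_i^\vee}$, so that $H_S=e^{ac_i}$ and $\eta_S=\gamma-a$. By Theorem~\ref{thm:KRV} and dominated convergence, as $c_i\to-\infty$,
\[
e^{-ac_i}\oU_S(c)=\int_0^\infty f_i'(u)\,e^{-ac_i}\,\P(I_i>ue^{-\gamma c_i})\,du\longrightarrow\kappa_i(a).
\]
This is Proposition~\ref{prop:asymp} for one root.

The mean value property upgrades this limit to a rate. We have $\P(\tau_L<\infty)=e^{a(c_i+L)}$. Dividing~\eqref{eq:c} by this probability and letting $c_i\to-\infty$ gives the case $w=\mathrm{Id}$ of
\begin{equation}\label{eq:rankone}
\big|\E^w[f_i(e^{-\gamma L}I_i)]-\kappa_i(a)e^{-aL}\big|\le Ce^{-\gamma L},\qquad a=a_i(w),\quad L\ge0.
\end{equation}
For $S=\{i\}$, the only property of $\nu$ used here and in Section~\ref{sec:mean} is $0<a<\gamma$. By Lemma~\ref{lem:roots}(1) we may therefore replace $\nu$ by $w\nu$. So~\eqref{eq:rankone} holds for all $w\in\Cox(S')$ with $i\notin S'$.

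\subsection{The general case}
Let $|S|\ge2$ and assume Proposition~\ref{prop:asymp} for smaller sets. The function $\delta=|\oU_S-V_S|/H_S$ is bounded by~\eqref{eq:a}. We must show that it tends to $0$.

\subsubsection{Near one wall}
\begin{lemma}\label{lem:wall}
Let $i\in S$, $S'=S\setminus i$ and $L\ge0$. As $c\to_{S'}\infty$ with $c_i=-L$, we have $\limsup\delta(c)\le Ce^{-\eta_SL}$.
\end{lemma}
\begin{proof}
Fix $T>0$ and an $\cF_T$-measurable variable $G$ with values in $[0,1]$. We first show that
\begin{equation}\label{eq:tilt}
\E[GF_{S'}]=\sum_{w\in\Cox(S')}\kappa_wh_w(c)\,\E^w[G]+o(H_{S'}(c)).
\end{equation}
The sum equals $\E[GV_{S'}(Y_T)]$. Let $\zeta(y)=\E|U_{S'}(y,\varphi)-V_{S'}(y)|/H_{S'}(y)$. This function is bounded, and it tends to $0$ as $y\to_{S'}\infty$ by~\eqref{eq:quenched}. By~\eqref{eq:markov2}, the independence of $Y_T$ and $\varphi_T$, and dominated convergence,
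\begin{align*}
\big|\E\big[GF_{S'}^{(T)}\big]-\E[GV_{S'}(Y_T)]\big|&\le\E[(\zeta H_{S'})(Y_T)]\\
&=\sum_{w\in\Cox(S')}h_w(c)\,\E^w[\zeta(Y_T)]=o(H_{S'}(c)).
\end{align*}
Taking $G=1$ and using the induction hypothesis, we see that the non-negative variable $F_{S'}-F_{S'}^{(T)}$ has expectation $o(H_{S'})$. This proves~\eqref{eq:tilt}.

Now take
\[
G_T=f_i\big(e^{-\gamma L}I_i(0,T)\big),\qquad G_T'=\E_\varphi\big[1\wedge e^{-\gamma L}I_i(T,\infty)\big].
\]
The variable $G_T'$ depends only on $\varphi$. Lemma~\ref{lem:neg}, followed by~\eqref{eq:tilt} for $G_T'$, gives
\[
0\le\oU_S(c)-\E[G_TF_{S'}]\le C\,\E[G_T'F_{S'}]\le C\big(\E[G_T']+o(1)\big)H_{S'}(c).
\]
As $T\to\infty$ we have $\E[G_T']\to0$ and $\E^w[G_T]\to\E^w[f_i(e^{-\gamma L}I_i)]$. Apply~\eqref{eq:tilt} to $G_T$, and let first $c\to_{S'}\infty$ and then $T\to\infty$. We obtain
\[
\oU_S(c)=\sum_{w\in\Cox(S')}\kappa_wh_w(c)\,\E^w[f_i(e^{-\gamma L}I_i)]+o(H_{S'}(c)).
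\]
By~\eqref{eq:rankone} and~\eqref{eq:cocycle}, this sum is within $Ce^{-\gamma L}H_{S'}$ of $\sum_{w\in\Cox(S')}\kappa_{s_iw}h_{s_iw}$. The latter equals $V_S+o(H_{S'})$ by Lemma~\ref{lem:roots}(2). Finally $e^{-\gamma L}H_{S'}\le\cE_S\le re^{-\eta_SL}H_S$ once $c\in\overline{\cD_L}$.
\end{proof}

\subsubsection{From the walls to the chamber}
Fix $L\ge0$ and let $c\in\cD_L$. By~\eqref{eq:girs}, $V_S(c)=\E[V_S(Y_{\tau_L})]$. Combining this with~\eqref{eq:c} and using~\eqref{eq:girs} again gives
\begin{equation}\label{eq:delta}
\delta(c)\le Ce^{-\eta_SL}+\max_{w\in\Cox(S)}\E^w[\delta(Y_{\tau_L})].
\end{equation}
By Lemma~\ref{lem:wall} there is $L'>L$ with the following property. At every $y\in\partial\cD_L$ we have $\delta(y)\le Ce^{-\eta_SL}$, unless $y_i$ and $y_j$ both lie in $[-L',-L]$ for two distinct $i,j\in S$.

For $Y$ to reach such a point, its projection on the plane spanned by $e_i$ and $e_j$ must hit a fixed disk centred at $0$. Under $\P^w$ this projection is a planar Brownian motion with a drift $b$, and $b\ne0$ because $w\nu$ is orthogonal to no root. Its starting point $x$ tends to infinity as $c\to_S\infty$.

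Let $K_0$ be the modified Bessel function. The function $g(x)=e^{-\ps{b,x}}K_0(|b||x|)$ is positive and satisfies $\frac12\Delta g+\ps{b,\nabla g}=0$ away from $0$. By optional stopping, the probability of hitting the disk is at most $g(x)$ divided by the minimum of $g$ on the boundary of the disk. Since $g(x)=O(|x|^{-1/2})$, this probability tends to $0$.

As $\delta$ is bounded, \eqref{eq:delta} now gives $\limsup_{c\to_S\infty}\delta(c)\le Ce^{-\eta_SL}$. Letting $L\to\infty$ proves Proposition~\ref{prop:asymp}. \qed

\subsection{Proof of Theorems~\ref{thm:vertex} and~\ref{thm:cox}}
Take $f_i(u)=1-e^{-\mu_iu}$, so that $\kappa_i(a)=\mu_i^{a/\gamma}\Gamma(1-a/\gamma)\oR_i(a)\in(0,\infty)$. Let $w\in\Cox(S\setminus i)$ and $a=a_i(w)$. The reflection $s_i$ sends $e_i$ to $-e_i$ and permutes the other positive roots. Hence
\[
\frac{A(s_iw\nu)}{A(w\nu)}=\Big(\mu_i\pi l\big(\tfrac{\gamma_i^2}4\big)\Big)^{a/\gamma}\frac{\Gamma(1-\gamma a|e_i|^2/4)\,\Gamma(1-a/\gamma)}{\Gamma(1+\gamma a|e_i|^2/4)\,\Gamma(1+a/\gamma)}=\kappa_i(a).
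\]
Since $0<A(\nu)<\infty$, it follows from~\eqref{eq:cocycle} that $R_w(\alpha)=(-1)^{|S|}\kappa_w$ for $w\in\Cox(S)$. Thus~\eqref{eq:cox} follows from~\eqref{eq:quenched}.

Next, expanding the product $\prod_i(1-f_i)$ gives
\[
e^{-\ps{\nu,c}}\psi_\alpha(c,\varphi)=\sum_S(-1)^{|S|}U_S(c,\varphi).
\]
The empty set contributes $1$. The set $\{i\}$ contributes $R_{s_i}(\alpha)h_{s_i}+O(e^{\gamma c_i})$, by~\eqref{eq:rankone} and~\eqref{eq:b}. The sets $\Cox(S)$ with $|S|=2$ partition the elements of length two, whose coefficients are positive. By~\eqref{eq:cox} they give the third term of~\eqref{eq:uniform}. If $|S|\ge3$, then $H_S=o\big(\sum_{\ell(w)=2}h_w\big)$ by Lemma~\ref{lem:roots}(1), so $U_S$ is negligible by~\eqref{eq:a}. This proves~\eqref{eq:uniform}, and~\eqref{eq:main} follows.

For~\eqref{eq:tail}, bound the indicator of $(1,\infty)$ above and below by smooth functions rising from $0$ to $1$ within $[1-\varepsilon,1+\varepsilon]$. Apply Proposition~\ref{prop:asymp} to both and let $\varepsilon\to0$. Then $\kappa_i(a)\to\oR_i(a)$, and $\prod_{i\in S}\oR_i(\ps{w\nu-\nu,\omega_i^\vee})=\oR_w(\alpha)$ by the computation above. \qed

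\subsection{On condition~\eqref{eq:reg2}}\label{sub:necessary}
Let $\mathfrak g=\mathfrak{sl}_3$, $s=s_1s_2$, $a_i=-\ps{\nu,e_i}$ and $f_i(u)=1-e^{-\mu_iu}$. The elements of length at least two give
\[
h_s=e^{(a_1+a_2)c_1+a_2c_2},\quad h_{s_2s_1}=e^{a_1c_1+(a_1+a_2)c_2},\quad h_{s_2s_1s_2}=e^{(a_1+a_2)(c_1+c_2)}.
\]
The function $d(c_1)=U_{\{1\}}(c,\varphi)-\kappa_{s_1}e^{a_1c_1}$ is real analytic and unbounded on $\mathbb R$. It is therefore non-zero along some sequence $c_1\to-\infty$.

Fix a term $c_1$ of this sequence and let $c_2\to-\infty$. Then $h_s$, $h_{s_2s_1}/h_s$ and $h_{s_2s_1s_2}/h_s$ tend to $0$. Meanwhile the remainder in~\eqref{eq:main}, divided by $e^{\ps{\nu,c}}$, tends to $-d(c_1)\ne0$. Choosing $c_2$ negative enough for each $c_1$, we get a sequence along which $h_s$ dominates every other $h_w$ with $\ell(w)\ge2$, and yet~\eqref{eq:main} fails.

\subsection{Class one Whittaker functions}
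The proof also gives the Whittaker analogue~\cite[Theorem 4.2]{Cer}, under the same conditions on the direction. Take $\gamma=1$, $f_i(u)=1-e^{-u}$ and
\[
I_i=\frac{|e_i|^2}2\int_0^\infty e^{\ps{B_t+\nu t,e_i}}dt.
\]
There is no boundary field, so $U_S=\oU_S$ and Lemma~\ref{lem:mix} is not needed. Lemma~\ref{lem:neg} holds because Brownian covariances are non-negative. Theorem~\ref{thm:KRV} is replaced by Dufresne's identity~\cite{Duf}, which says that $1/I_i$ has the Gamma law of parameter $a=-\ps{\nu,e_i^\vee}$. Hence $\kappa_i(a)=\Gamma(1-a)/\Gamma(1+a)=-\Gamma(-a)/\Gamma(a)$. So~\eqref{eq:uniform} and~\eqref{eq:cox} hold with all $\mu_i=1$ and with $R_w(\alpha)$ replaced by $b(-w\nu)/b(-\nu)$, where $b(\xi)=\prod_{e\in\Phi^+}\Gamma(\ps{\xi,e^\vee})$.

\end{document}
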